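\documentclass{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\gog{{\mathfrak g}}
\def\tot{{\mathfrak t}}
\def\su{{\mathfrak{su}}}
\def\mult{{\mathrm{mult}}}
\def\CJ{{\mathcal J}}
\def\CD{{\mathcal D}}
\DeclareMathOperator{\sinc}{sinc}
\newcommand\remdone{\leavevmode\unskip\penalty9999 \hbox{}\nobreak\hfill\quad\hbox{$\triangle$}}

\begin{document}

\title{Positivity of the $R$-polynomial \\ and inversion of the volume function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
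McSwiggen expressed the Littlewood--Richardson coefficients of ``shielded'' triples of weights in terms of the volume function $\CJ$, by means of a truncated Neumann series in the box spline Laplacian. We show that the full series computes every tensor product multiplicity of a compact semisimple Lie algebra $\gog$ if and only if $\gog$ has no summand of type $F_4$, $E_6$, $E_7$ or $E_8$. The main step is a proof of McSwiggen's conjecture that the $R$-polynomial of $\su(n)$ is strictly positive. We determine the minimum of this polynomial asymptotically, and with it the rate of convergence of the series. For $n \ge 4$ we show that no finite difference operator on the root lattice can replace the series. The classification also holds for weight multiplicities.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\gog$ be a compact semisimple Lie algebra with Cartan subalgebra $\tot$, and write $V_\lambda$ for its irreducible representation of highest weight $\lambda$. The integers $C_{\lambda\mu}^\nu$ defined by
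$$V_\lambda \otimes V_\mu = \bigoplus_\nu C_{\lambda\mu}^\nu V_\nu$$
count lattice points in polytopes. The volumes of these polytopes are the values of a piecewise polynomial function $\CJ$ on $\tot^3$, the volume function, which also governs the distribution of a sum of two random elements of coadjoint orbits \cite{CZ, CMZ}. Coquereaux and Zuber \cite{CZ} found that $\CJ$ is a local average of multiplicities, and asked how to undo the averaging.

For $\su(n)$, one answer comes from the deconvolution theory of box splines \cite{DM, DPV, DV}, which recovers $C_{\lambda\mu}^\nu$ from one-sided derivatives of $\CJ$. McSwiggen \cite{McS} showed that values of $\CJ$ on a lattice are enough. Besides an algorithm and an integral representation valid for all $\gog$, he obtained for $\su(n)$ the explicit formula
\begin{equation} \label{eqn:shielded}
C_{\lambda\mu}^\nu = \sum_{k=0}^{\lfloor d/2 \rfloor} \Big( -\frac12 \CD \Big)^k \CJ(\lambda', \mu'; \nu'), \qquad d = \tfrac12 (n-1)(n-2),
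\end{equation}
see \cite[thm.~5.22]{McS}. Here $\lambda' = \lambda + \rho$ with $\rho$ the Weyl vector, and $\CD$ is a difference operator, the box spline Laplacian. The triple is required to be {\it shielded}: the points $\nu' + \lfloor d/2 \rfloor w(\rho)$, for $w$ in the Weyl group, must be dominant and interior to one domain of polynomiality of $\CJ(\lambda', \mu'; \cdot)$. The proof rests on polynomiality, so it applies neither near the walls of these domains nor to other Lie algebras.

In this paper we determine how far these two restrictions can be lifted. Our main result, Theorem \ref{thm:main}, states that
\begin{equation} \label{eqn:series}
C_{\lambda\mu}^\nu = \sum_{k=0}^{\infty} \Big( -\frac12 \CD \Big)^k \CJ(\lambda', \mu'; \nu')
\end{equation}
{\it holds for all dominant weights with $\lambda + \mu - \nu$ in the root lattice if and only if every simple summand of $\gog$ is classical or of type $G_2$.} A modified series works for every $\gog$ (Remark \ref{rem:landweber}). The passage to an infinite series is unavoidable: for $\su(n)$ with $n \ge 4$, no finite difference operator on the root lattice produces all the multiplicities from $\CJ$ (Proposition \ref{prop:no-finite}).

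Convergence in (\ref{eqn:series}) is decided by the sign of the symbol of $1 + \frac12 \CD$. This symbol is the $R$-polynomial, introduced in \cite{CZ}. Etingof and Rains \cite{ER} proved that its coefficients in the basis of irreducible characters are nonnegative, which does not determine the sign of its values. McSwiggen showed that $R$ has a zero for every simple $\gog$ outside type $A$, and conjectured that $R > 0$ for $\su(n)$ \cite[prop.~5.6, conj.~5.7]{McS}. The evidence was numerical and reached $n = 7$, the last case for which $R$ is computed in \cite{CZ, Coq}; we know of no later progress. We prove the conjecture for all $n$ (Theorem \ref{thm:positive}), and we show in Theorem \ref{thm:min} that
\begin{equation} \label{eqn:min-intro}
\min R \ \sim \ e^{-\zeta'(-1)} \, n^{13/12} \Big( \frac{e^{3/2}}{2\pi} \Big)^{n^2/2} \qquad (n \to \infty).
\end{equation}
For $\su(n)$, the series (\ref{eqn:series}) converges geometrically, with optimal ratio $1 - \min R$.

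In the language of approximation theory, $R > 0$ says that cardinal interpolation with the box spline of the root system $A_{n-1}$ is correct. For bivariate box splines on the three-direction mesh, correctness is a theorem of de Boor, H\"ollig and Riemenschneider \cite{BHR1}. In higher dimensions the standard result concerns unimodular lists in which every direction has even multiplicity, so that the symbol is a sum of nonnegative terms; see \cite[ch.~IV]{BHR2}. Here each direction occurs once, and the difficulty lies in the signs.

\subsection*{Organization of the paper}

Section \ref{sec:prelim} collects known facts, including an expansion of $R$ as a sum over the coweight lattice. Section \ref{sec:A} treats $\su(n)$. There we single out $n$ positive terms of this sum, and use a rearrangement inequality for points on a circle to show that they outweigh all the negative terms. Section \ref{sec:other} determines the sign of $R$ for the remaining simple Lie algebras. In section \ref{sec:deconv} we deduce the formulae for tensor product multiplicities, and in section \ref{sec:weights} those for weight multiplicities.

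\section{The volume function and the $R$-polynomial}
\label{sec:prelim}

Let $G$ be the simply connected compact group with Lie algebra $\gog$, and let $r$ be its rank. We identify $\tot$ with its dual by an invariant inner product. We write $\Phi^+$ for the positive roots, $W$ for the Weyl group, $\epsilon$ for its sign character, and $Q$, $Q^\vee$, $P^\vee$ for the root, coroot and coweight lattices. A triple of dominant weights is {\it compatible} if $\lambda + \mu - \nu \in Q$; for all other triples $C_{\lambda\mu}^\nu = 0$.

All densities are taken with respect to the Lebesgue measure in which $Q$ has covolume 1. We put $e_\gamma(x) := e^{2\pi i \langle \gamma, x \rangle}$ and regard the characters $\chi_\lambda$ as functions on the maximal torus $T = \tot / Q^\vee$. Our variable $x$ thus differs from that of \cite{McS} by a factor of $2\pi$. Finally, $S_\gamma := \sum_{w \in W} \epsilon(w) e_{w(\gamma)}$ and $\sinc u := \sin(\pi u)/(\pi u)$.

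\begin{definition}
The {\it volume function} $\CJ$ and the {\it box spline} $b$ are determined by
\begin{align*}
\int_\tot \CJ(\beta_1, \beta_2; \gamma) \, e_\gamma(x) \, d\gamma &= \frac{S_{\beta_1}(x) S_{\beta_2}(x)}{\prod_{\alpha \in \Phi^+} 2\pi i \langle \alpha, x \rangle}, \\
\int_\tot b(\gamma) \, e_\gamma(x) \, d\gamma &= f(x) := \prod_{\alpha \in \Phi^+} \sinc \langle \alpha, x \rangle.
\end{align*}
The {\it $R$-polynomial} and the {\it box spline Laplacian} are
$$R := \sum_{\tau \in Q} b(\tau) e_\tau, \qquad \CD h(\gamma) := \sum_{\tau \in Q} b(\tau) \big( h(\gamma + \tau) - 2h(\gamma) + h(\gamma - \tau) \big).$$
When applied to $\CJ$, the operator $\CD$ acts on the last variable. \remdone
\end{definition}

The function $b$ is the density of $\sum_{\alpha \in \Phi^+} t_\alpha \alpha$ for independent $t_\alpha$ uniform on $[-\frac12, \frac12]$. It is nonnegative, even, $W$-invariant, and supported on the convex hull of $W\rho$. It is continuous near every point of $Q$, and everywhere if $\gog$ has no $\su(2)$ summand. The $R$-polynomial of a direct sum is the product of those of the summands, and $R = 1$ for $\su(2)$.

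By the Weyl character and denominator formulae, the Fourier transform of $\CJ(\lambda', \mu'; \cdot)$ is $f S_\rho \chi_\lambda \chi_\mu = f \sum_\nu C_{\lambda\mu}^\nu S_{\nu'}$. This gives the convolution formula of De Concini, Procesi and Vergne \cite{DPV}, in the form stated in \cite[prop.~2.5]{McS}:
\begin{equation} \label{eqn:DPV}
\CJ(\lambda', \mu'; \gamma) = \sum_\nu C_{\lambda\mu}^\nu \sum_{w \in W} \epsilon(w) \, b(\gamma - w(\nu')).
\end{equation}

We study $R$ through the following known expansion \cite{CZ, ER, McS}. We include a proof because we need a statement about convergence.

\begin{lemma} \label{lem:poisson}
If $\gog$ is simple and $r \ge 2$, then
\begin{equation} \label{eqn:poisson}
R(x) = \sum_{\eta \in P^\vee} f(x + \eta),
\end{equation}
with absolute and uniform convergence on compact subsets of $\tot \otimes \C$.
\end{lemma}

\begin{proof}
On a compact set, $|f(x + \eta)|$ is at most a constant times $\prod_{\alpha \in \Phi^+} (1 + |\langle \alpha, \eta \rangle|)^{-1}$. This bound is $W$-invariant, so we may take $\eta = \sum k_i \omega_i^\vee$ with all $k_i \ge 0$, where the $\omega_i^\vee$ are the fundamental coweights. Keeping only the simple roots and the highest root bounds the product by $\prod_i (1 + k_i)^{-1-1/r}$, which is summable. By Fourier inversion, the right-hand side of (\ref{eqn:poisson}) has Fourier coefficients $b(\tau)$.
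\end{proof}

A term of (\ref{eqn:poisson}) vanishes as soon as some root takes a nonzero integer value at $x + \eta$. In particular $R(0) = 1$, and since $b \ge 0$ we have $-1 \le R \le 1$ for every $\gog$. For the same reason, only the terms $\eta \in \Z \omega_j^\vee$ survive at $x = t \omega_j^\vee$. If $n_h$ is the number of roots in which the $j$th simple root has coefficient $h$, we get
\begin{equation} \label{eqn:line}
R(t \omega_j^\vee) = \sum_{k \in \Z} \prod_{h \ge 1} \sinc \big( h(t+k) \big)^{n_h}.
\end{equation}

\section{Positivity for $\gog = \su(n)$}
\label{sec:A}

In this section $\tot = \R^n / \R(1, \hdots, 1)$, the lattice $P^\vee$ is the image of $\Z^n$, and $f(x) = \prod_{i<j} \sinc(x_i - x_j)$.

\begin{example} \label{ex:small}
For $n \le 5$ the nonzero values of $b$ on $Q$ are listed in \cite[ex.~5.12]{McS}. For $n = 2, 3$ they give $R = 1$. For $n = 4$, $b$ equals $\frac12$ at the origin and $\frac1{24}$ at the roots. For $n = 5$ it equals $\frac14$ at the origin, $\frac1{30}$ at the roots, and $\frac1{360}$ at sums of two orthogonal roots. With $z_j = e^{2\pi i x_j}$, these values give respectively
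$$R = \frac{8 + |\sum_j z_j|^2}{24}, \qquad R = \frac{35 + 9 \, |\sum_j z_j|^2 + |\sum_{j<k} z_j z_k|^2}{360}.$$
The minima are $\frac13$ and $\frac7{72}$, attained when the $z_j$ are equally spaced. \remdone
\end{example}

\subsection{The leading terms}

Let $n \ge 3$. Call $x$ {\it generic} if its coordinates are distinct modulo 1. For such an $x$, list the points of $\{x_1, \hdots, x_n\} + \Z$ in increasing order as $(\xi_p)_{p \in \Z}$, so that $\xi_{p+n} = \xi_p + 1$.

\begin{definition}
A {\it partial transversal} is a nonempty set $Y \subset \Z$ whose elements are distinct modulo $n$. It is a {\it transversal} if $|Y| = n$. For $p < q$ in $Y$ put
$$k_{pq} := \lfloor (q-p)/n \rfloor, \qquad \ell(Y) := \sum_{p<q} k_{pq}.$$
The pair $p < q$ is {\it near} if $k_{pq} = 0$ and {\it far} otherwise. We call $Y$ {\it narrow} if it has no far pair. \remdone
\end{definition}

Choosing an integer translate of each $x_i$ amounts to choosing a transversal, and adding $(1, \hdots, 1)$ translates the transversal by $n$. Let $\mathcal{Y}$ be the set of transversals with least element 0. Then (\ref{eqn:poisson}) reads
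\begin{equation} \label{eqn:transversals}
R(x) = \sum_{Y \in \mathcal{Y}} \ \sum_{j \in \Z/n} f_{Y+j}, \qquad f_Y := \prod_{p<q \text{ in } Y} \sinc(\xi_q - \xi_p).
\end{equation}
Since $\lfloor \xi_q - \xi_p \rfloor = k_{pq}$, the sign of $f_Y$ is $(-1)^{\ell(Y)}$. The narrow transversals are the intervals $I_j := \{j+1, \hdots, j+n\}$, and their total contribution is
$$M(x) := \sum_{j \in \Z/n} f_{I_j} > 0.$$
We will compare all the other terms with $M(x)$.

\subsection{A rearrangement inequality}

\begin{definition}
A real function $a(p,q)$, defined for integers with $0 < q - p < n$, is {\it admissible} if
\begin{enumerate}
\item[(A1)] $a(q, p+n) = -a(p,q)$;
\item[(A2)] $a(p,q) \ge a(\tilde p, \tilde q)$ whenever $\tilde p \le p < q \le \tilde q < \tilde p + n$.
\end{enumerate}
For a partial transversal $Y$, let $A(Y)$ be the sum of $a(p,q)$ over its near pairs. \remdone
\end{definition}

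By (A1), $a(p+n, q+n) = a(p,q)$. Thus $a$ is a function on the arcs of a cycle of length $n$, which decreases as the arc grows and changes sign on passing to the complementary arc.

\begin{lemma} \label{lem:cut}
Let $a$ be admissible and let $Y$ be a partial transversal that is not narrow. Then $Y = Y^- \sqcup Y^+$, with both parts nonempty and $\max Y^- < \min Y^+$, in such a way that
\begin{equation} \label{eqn:cut}
\sum_{\substack{p \in Y^-, \ q \in Y^+ \\ q - p < n}} a(p,q) \le 0.
\end{equation}
\end{lemma}

\begin{proof}
Put $a_+(p,q) = \max(a(p,q), 0)$ if $0 < q - p < n$, and $a_+(p,q) = 0$ if $q - p \ge n$. For $t \in \Z$ let
$$L(t) = \sum_{p \in Y, \ p < t} a_+(p,t), \qquad U(t) = \sum_{p \in Y, \ p > t} a_+(t,p).$$
Consider the numbers $L(p+n)$ for $p \in Y$ with $p + n < \max Y$, together with the numbers $U(q-n)$ for $q \in Y$ with $q - n > \min Y$. Both families are nonempty because $Y$ is not narrow. They are exchanged when we replace $Y$ by $-Y$ and $a$ by the admissible function $(p,q) \mapsto a(-q,-p)$. We may therefore assume that the least of all these numbers is a member $L(t)$ of the first family. Then $t \notin Y$ and $\min Y + n \le t < \max Y$. Let $Y^-$ and $Y^+$ be the parts of $Y$ below and above $t$.

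Fix $q \in Y^+$. As $q - n > \min Y$, the choice of $t$ gives $U(q-n) \ge L(t)$. It suffices to show that
$$\sigma := \sum_{p \in Y, \ q-n < p < t} a(p,q) \le 0.$$
This is clear if $\sigma$ has no positive term. If it has one, then (A2) gives $a(p,q) > 0$ for all $t < p < q$. Hence every negative number among the $a(p,q)$ with $p \in Y$ and $q - n < p < q$ occurs in $\sigma$. By (A1), $a(p,q) = -a(q-n,p)$, so these negative numbers add up to $-U(q-n)$. By (A2), the positive terms of $\sigma$ add up to at most $L(t)$. Thus $\sigma \le L(t) - U(q-n) \le 0$.
\end{proof}

\begin{proposition} \label{prop:rearrange}
Let $a$ be admissible. For a partial transversal $Y$, let $A^*(Y)$ be the maximum of $A$ over the narrow sets with the same residues modulo $n$ as $Y$. Then $A(Y) \le A^*(Y)$.
\end{proposition}

\begin{proof}
Extend $a$ to a function $\bar a$ on all pairs of incongruent integers, $n$-periodic in each variable. By (A1), $\bar a$ is antisymmetric. Let $\bar A(Y)$ be the sum of $\bar a(p,q)$ over {\it all} pairs $p < q$ in $Y$. This is the score of a linear order of the residues, as in Kemeny's ranking problem \cite{Kem}, and it equals $A(Y)$ when $Y$ is narrow.

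We first show that $\bar A(Y) \le A^*(Y)$. If $Y$ is not narrow, split it as in Lemma \ref{lem:cut} and replace it by $Y^- \cup (Y^+ - n)$. The pairs whose order is reversed are exactly those in (\ref{eqn:cut}), so $\bar A$ does not decrease. These pairs remain near, while $k_{pq}$ drops by 1 for each far pair in $Y^- \times Y^+$. There is at least one such far pair, namely $(\min Y, \max Y)$. So $\ell$ decreases, and after finitely many steps we reach a narrow set.

Next, for any partition $Y = Y_1 \sqcup Y_2$ into nonempty sets,
\begin{equation} \label{eqn:superadd}
A^*(Y_1) + A^*(Y_2) \le A^*(Y).
\end{equation}
Indeed, let $Z_1, Z_2$ be narrow sets attaining the two maxima on the left. For large $k$, antisymmetry shows that the values of $\bar A$ on the two sets $Z_1 \cup (Z_2 \pm kn)$ have average $A(Z_1) + A(Z_2)$. Both values are at most $A^*(Y)$.

Now use induction on $|Y|$. There is nothing to prove if $Y$ is narrow. Otherwise (\ref{eqn:cut}) and (\ref{eqn:superadd}) give
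$$A(Y) \le A(Y^-) + A(Y^+) \le A^*(Y^-) + A^*(Y^+) \le A^*(Y),$$
as required.
\end{proof}

To avoid losing a factor of $n$ in the sum over $j$ in (\ref{eqn:transversals}), we replace the maximum by an average that does not depend on $a$.

\begin{corollary} \label{cor:average}
For every transversal $Y$ there is a probability vector $(v_i)_{i \in \Z/n}$ such that
$$A(Y+j) \le \sum_i v_i A(I_{i+j})$$
for all admissible $a$ and all $j \in \Z$.
\end{corollary}

\begin{proof}
As $a$ varies, the vectors $(A(Y) - A(I_i))_i$ form a convex cone in $\R^n$. By Proposition \ref{prop:rearrange}, this cone misses the open positive orthant. Separating the two gives a nonzero linear functional that is nonnegative on the orthant and nonpositive on the cone. Its normalized coefficients $v_i$ satisfy the claim for $j = 0$. For general $j$, apply that case to the admissible function $(p,q) \mapsto a(p+j, q+j)$.
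\end{proof}

We return to a generic point $x$. For a far pair write $\xi_q - \xi_p = k + g$ with $k = k_{pq}$ and $0 < g < 1$, and put
$$\theta_{pq} := \frac{\sqrt{g(1-g)}}{k+g}, \qquad \psi_k := \frac{1}{2\sqrt{k(k+1)}}, \qquad \psi_0 := 1.$$
The arithmetic--geometric mean inequality, applied to $k + g = (k+1)g + k(1-g)$, gives $\theta_{pq} \le \psi_k$. Hence
$$\Theta(Y) := \prod_{p<q \text{ far}} \theta_{pq} \ \le \ \Psi(Y) := \prod_{p<q} \psi_{k_{pq}} \ \le \ 1.$$
The quantity $\Psi(Y)$ is independent of $x$ and invariant under translation of $Y$.

\begin{proposition} \label{prop:termwise}
For every transversal $Y$, with $v$ as in Corollary \ref{cor:average},
\begin{equation} \label{eqn:termwise}
|f_{Y+j}| \le \Theta(Y+j) \sum_i v_i f_{I_{i+j}}.
\end{equation}
Consequently $\sum_{j \in \Z/n} |f_{Y+j}| \le \Psi(Y) M(x)$.
\end{proposition}

\begin{proof}
The function
$$a(p,q) = \frac12 \log \frac{1 - (\xi_q - \xi_p)}{\xi_q - \xi_p}$$
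is admissible. For any pair $p < q$ in $Y$, write $\xi_q - \xi_p = k + g$ as above. Then
$$|\sinc(k+g)| = \frac{\sin \pi g}{\pi \sqrt{g(1-g)}} \cdot \frac{\sqrt{g(1-g)}}{k+g}.$$
The second factor is $e^{a(p,q)}$ for a near pair and $\theta_{pq}$ for a far pair. The first is unchanged by $g \mapsto 1 - g$, so it depends only on the unordered pair of residues. Its product over all pairs is therefore a number $Z$ independent of $Y$, and
$$|f_Y| = Z \, \Theta(Y) \, e^{A(Y)}, \qquad f_{I_i} = Z e^{A(I_i)}.$$
Now (\ref{eqn:termwise}) follows from Corollary \ref{cor:average} and the convexity of the exponential. Summing over $j$ gives the last assertion.
\end{proof}

\subsection{Summing over transversals}

\begin{lemma} \label{lem:count}
Let $\mathsf{p}(l)$ be the number of partitions of $l$.
\begin{enumerate}
\item[(a)] At most $\mathsf{p}(l)$ sets $Y \in \mathcal{Y}$ satisfy $\max Y < 2n$ and $\ell(Y) = l$. Each of them has $\Psi(Y) = 8^{-l/2}$ and $\max Y \le n + l$.
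\item[(b)] The sum $T_n$ of $\Psi(Y)$ over all $Y \in \mathcal{Y}$ with $\max Y > 2n$ satisfies $T_n < 0.33$ for $n \ge 6$, and $T_n \to 0$ as $n \to \infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such a set is $\{ i + n\sigma_i : 0 \le i < n \}$ for a binary word $\sigma$ with $\sigma_0 = 0$. Its far pairs correspond to the pairs $i < j$ with $\sigma_i = 0$ and $\sigma_j = 1$, and each contributes $\psi_1 = 8^{-1/2}$. Recording the number of zeros before each 1 gives a partition of $l$, which determines the word. If the last 1 is in position $s$, then $(0,s)$ is such a pair, and each $0 < i < s$ forms one with $0$ or with $s$. So $s \le l$.

(b) Let $u_K = \sum_{j=0}^K \psi_j \psi_{K-j}$. We claim that
\begin{equation} \label{eqn:uK}
u_K \le (K+1)^{-1/2}, \qquad K \ge 1.
\end{equation}
For $K = 1$ this is an equality. In general $\psi_j \le \sqrt{9/8} \, / (2j+1)$, so partial fractions give
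$$(K+1) u_K \le \frac98 \sum_{j=0}^K \frac{1}{2j+1}.$$
At $K = 2$ the right-hand side is $1.725 < \sqrt3$. For $K \ge 3$ its increment satisfies $\frac{9}{8(2K+1)} \le \frac{1}{2\sqrt{K+1}} \le \sqrt{K+1} - \sqrt K$. This proves (\ref{eqn:uK}).

Suppose that $\max Y = Kn + s$, with $K \ge 2$ and $0 < s < n$. Bound $\Psi(Y)$ by keeping only the pairs that contain $0$ or $\max Y$. An element $i + jn$ of $Y$ with $0 < i < s$ has $0 \le j \le K$ and contributes $\psi_j \psi_{K-j}$. One with $s < i < n$ has $0 \le j \le K-1$ and contributes $\psi_j \psi_{K-1-j}$. Put $\beta = (n-1)/2$. Using (\ref{eqn:uK}), summing the geometric progression in $s$, and then summing by parts, we obtain
\begin{align*}
T_n &\le \sum_{K \ge 2} \psi_K \sum_{s=1}^{n-1} u_K^{s-1} u_{K-1}^{n-1-s} \\
&\le \frac12 \sum_{K \ge 2} \big( \sqrt K + \sqrt{K+1} \big) \big( K^{-\beta} - (K+1)^{-\beta} \big) \\
&= \frac{\sqrt2 + \sqrt3}{2^{\beta+1}} + \frac12 \sum_{K \ge 3} \big( \sqrt{K+1} - \sqrt{K-1} \big) K^{-\beta} \\
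&\le \frac{\sqrt2 + \sqrt3}{2^{\beta+1}} + \sqrt{\frac38} \, \sum_{K \ge 3} K^{-n/2}.
\end{align*}
The last expression decreases to 0 as $n$ grows. At $n = 6$ it is less than $0.279 + 0.048$, because $\sum_{K \ge 3} K^{-3} < 0.078$.
\end{proof}

\begin{theorem} \label{thm:positive}
For every $n \ge 2$, the $R$-polynomial of $\su(n)$ is strictly positive on $\tot$. For $n \ge 6$ and generic $x$,
\begin{equation} \label{eqn:R-M}
\tfrac{1}{10} M(x) \le R(x) \le 2 M(x).
\end{equation}
\end{theorem}

\begin{proof}
By Example \ref{ex:small} we may assume $n \ge 6$. We have $\mathsf{p}(l) = 1, 3, 7, 15, 30$ for $l = 1, 3, 5, 7, 9$, and $\mathsf{p}(l) \le 2^{l-1}$ for all $l \ge 1$. Therefore
\begin{align*}
\sum_{l \text{ odd}} \mathsf{p}(l) \, 8^{-l/2} &\le \frac{1}{\sqrt8} \Big( 1 + \frac38 + \frac7{8^2} + \frac{15}{8^3} + \frac{30}{8^4} + \frac1{16} \Big) < 0.56, \\
\sum_{l \text{ even}} \mathsf{p}(l) \, 8^{-l/2} &\le \frac32.
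\end{align*}
By Proposition \ref{prop:termwise} and Lemma \ref{lem:count}, the negative terms of (\ref{eqn:transversals}) have total absolute value at most $0.89 M(x)$. The positive terms have total between $M(x)$ and $1.83 M(x)$. This proves (\ref{eqn:R-M}).

Some gap $\xi_{j+1} - \xi_j$ is at least $1/n$, and all the distances in the corresponding $f_{I_j}$ are then at most $1 - 1/n$. So $M$ is bounded below by a positive constant on the dense set of generic points. By continuity, $R > 0$ everywhere.
\end{proof}

\begin{remark}
The conjecture in \cite{McS} is phrased for unimodular root systems, which are the sums of systems of type $A$. Unimodularity of a general list of vectors would not suffice, as the following elementary example, presumably known, shows. Take the coordinate vectors of $\Z^3$, each $2N$ times, and $(1,1,1)$ once. At $x = (\frac25, \frac25, \frac25)$, the analogue of (\ref{eqn:poisson}) is dominated for large $N$ by the term $\eta = 0$, which has the sign of $\sinc \frac65 < 0$. \remdone
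\end{remark}

\subsection{The minimum of $R$}

When the points are equally spaced, that is $\xi_p = p/n$, the function $M$ takes the value
\begin{equation} \label{eqn:Mn}
M_n := n \prod_{j=1}^{n-1} \sinc(j/n)^{n-j} = \frac{n^{1 + n^2/2}}{(2\pi)^{n(n-1)/2} \prod_{j=1}^{n-1} j!}.
\end{equation}
The second equality uses $\prod_{j=1}^{n-1} 2\sin(\pi j/n) = n$. By the classical asymptotics of the Barnes function, $M_n$ is asymptotic to the right-hand side of (\ref{eqn:min-intro}).

\begin{lemma} \label{lem:M-min}
For generic $x$, we have $M(x) \ge \frac12 M_n$ if $n \ge 3$, and $M(x) \ge M_n$ if $n \ge 8$.
\end{lemma}

\begin{proof}
The gaps $g_i = \xi_{i+1} - \xi_i$, $i \in \Z/n$, sum to 1. By concavity of the logarithm,
$$\log M(x) \ge \sum_i g_i \log f_{I_i} - \sum_i g_i \log g_i,$$
with equality for equal spacing. Suppose that two of the points divide the circle $\R/\Z$ into arcs of lengths $g$ and $1-g$. Their distance in $f_{I_i}$ is the length of the arc that does not contain the $i$th gap. So their contribution to the first sum is
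$$\varphi(g) := (1-g) \log \sinc g + g \log \sinc(1-g).$$
With $\varphi_1(g) := \varphi(g) - g \log g$, we obtain
\begin{equation} \label{eqn:logM}
\log M(x) \ge \sum_i \varphi_1(g_i) + \frac12 \sum_{j=2}^{n-2} \sum_i \varphi(\xi_{i+j} - \xi_i).
\end{equation}
The partial fraction expansion of $\pi^2 / \sin^2 \pi g$ gives
$$\varphi''(g) = \frac1g + \frac1{1-g} - \sum_{k \in \Z \setminus \{0,-1\}} \frac{1}{(g+k)^2}.$$
The last sum is convex on $[0,1]$ and equals $\pi^2/3 - 1 < 2.3$ at both ends. Hence $\varphi'' > 1.7$ and $\varphi_1'' > -1.3$.

Let $y_i = \xi_i - i/n$, an $n$-periodic sequence, and let $D_j = \sum_i (y_{i+j} - y_i)^2$. Apply Taylor's formula to each term of (\ref{eqn:logM}) at equal spacing. The linear terms cancel in the sums over $i$, leaving
$$\log \frac{M(x)}{M_n} \ge -0.65 D_1 + 0.425 \sum_{j=2}^{n-2} D_j.$$
Since $D_1 \le \sum g_i^2 \le 1$ and $e^{-0.65} > \frac12$, the first claim follows. If $\bar y$ is the mean of the $y_i$, then $\sum_{j=1}^{n-1} D_j = 2n \sum_i (y_i - \bar y)^2 \ge \frac n2 D_1$. As $D_{n-1} = D_1$, for $n \ge 8$ we get $\sum_{j=2}^{n-2} D_j \ge 2 D_1$, which gives the second claim.
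\end{proof}

\begin{lemma} \label{lem:ratio}
As $n \to \infty$, $R(x)/M(x) \to 1$ uniformly over generic $x$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:termwise}, Lemma \ref{lem:count} and the convergence of $\sum \mathsf{p}(l) 8^{-l/2}$, it suffices to prove the following for each fixed $s \ge 1$: if $Y \in \mathcal{Y}$ and $\max Y = n + s$, then $\sum_j |f_{Y+j}| = o(M(x))$, uniformly in $x$ and $Y$. Such a set $Y$ consists of the {\it middle} elements $s+1, \hdots, n-1$ and one of $p$, $p+n$ for each $0 \le p \le s$.

Fix $0 < \delta < \frac12$. If $\xi_{j+s} - \xi_j \notin [\delta, 1-\delta]$, the extreme pair of $Y+j$ gives $\Theta(Y+j) \le \sqrt\delta$. By (\ref{eqn:termwise}), these values of $j$ contribute at most $\sqrt\delta \, M(x)$ in total.

Consider any other $j$. After shifting the indices of $\xi$, we may take $j = 0$. There is an $i$ with $0 \le i < s$ and $\xi_{i+1} - \xi_i \ge \delta/s$. For $0 \le p \le s$ put
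$$h(p) = \sum_{q=s+1}^{n-1} \log \frac{1 - (\xi_q - \xi_p)}{\xi_q - \xi_p}.$$
The derivative of $\log \frac{1-g}{g}$ is at most $-4$. So $h$ is increasing, and $h(i+1) - h(i) \ge 2\Lambda$, where $\Lambda = 2(n-1-s)\delta/s$. If $h(i) \le -\Lambda$, form $\tilde Y$ by adding $n$ to every element of $Y$ in $[0,i]$. Otherwise $h(i+1) \ge \Lambda$, and we form $\tilde Y$ by subtracting $n$ from every element of $Y$ in $[n+i+1, n+s]$. In either case at least one element moves.

Up to a factor independent of the transversal, $|f_Y|$ is the reciprocal of the product of the distances $\xi_q - \xi_p$. In passing from $Y$ to $\tilde Y$, the pairs involving a middle element multiply it by at least $e^\Lambda$. At most $s^2$ other distances change. Each of them is at least $\delta/s$ before the move, since it either spans the chosen gap or is at least $\xi_n - \xi_s \ge \delta$. Each is less than 2 after the move. Proposition \ref{prop:termwise} gives $|f_{\tilde Y}| \le M(x)$, so
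$$|f_Y| \le (2s/\delta)^{s^2} e^{-\Lambda} M(x).$$
Altogether, $\sum_j |f_{Y+j}| \le \big( \sqrt\delta + n (2s/\delta)^{s^2} e^{-\Lambda} \big) M(x)$. Let $n \to \infty$ and then $\delta \to 0$.
\end{proof}

\begin{theorem} \label{thm:min}
Let $m_n$ be the minimum of the $R$-polynomial of $\su(n)$. Then
$$\tfrac1{20} M_n \le m_n \le 2 M_n \quad (n \ge 2), \qquad \lim_{n \to \infty} m_n / M_n = 1.$$
In particular (\ref{eqn:min-intro}) holds.
\end{theorem}

\begin{proof}
For $n = 2, 3, 4, 5$ we have $m_n = 1, 1, \frac13, \frac7{72}$ and $M_n \approx 1.27$, $0.85$, $0.36$, $0.099$. For $n \ge 6$, the lower bounds follow from Lemma \ref{lem:M-min}, combined with (\ref{eqn:R-M}) or with Lemma \ref{lem:ratio}. The upper bounds follow by applying the latter two results at equal spacing.
\end{proof}

We do not determine whether the minimum is attained exactly at equal spacing for every $n$, as it is for $n \le 5$.

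\section{The other simple Lie algebras}
\label{sec:other}

\subsection{Types $B$, $C$ and $D$}

Here we use the two-scale relation for box splines and its transfer operator, a standard tool in the theory of subdivision (see \cite[ch.~VII]{BHR2}). The point is that the operator preserves a cone of nonnegative functions.

\begin{proposition} \label{prop:BCD}
If $\gog$ is simple of type $B_r$, $C_r$ or $D_r$, then $R \ge 0$.
\end{proposition}

\begin{proof}
Take $\tot = \R^r$, $r \ge 2$. The positive roots are the forms $x_i \pm x_j$ for $i < j$, together with the $x_i$ in type $B$ and the $2x_i$ in type $C$. Subscripts will indicate the type. Since $\Z^r$ has finite index in $P^\vee$, it is enough to show that the continuous function $F(x) := \sum_{k \in \Z^r} f(x+k)$ is nonnegative. We may assume that all coordinates of $x$ are irrational.

In types $C$ and $D$ we have $f(2y) = \phi(y) f(y)$, where $\phi(y) = \prod_{\alpha \in \Phi^+} \cos \pi \langle \alpha, y \rangle$. In terms of $t_i = \cos 2\pi y_i$,
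$$\phi_D = \prod_{i<j} \frac{t_i + t_j}{2}, \qquad \phi_C = \phi_D \prod_i t_i.$$
For $\Z^r$-periodic $h$ define
$$\mathcal{L}h(x) := \sum_{\sigma \in \{0,1\}^r} (\phi h) \Big( \frac{x + \sigma}{2} \Big).$$
Let $\mathcal{P}$ be the cone of polynomials with nonnegative coefficients in $\cos^2 \pi x_1, \hdots, \cos^2 \pi x_r$. If $h \in \mathcal{P}$, then $(\phi h)(y)$ is a polynomial with nonnegative coefficients in the $t_i$, because $\cos^2 \pi y_i = (1 + t_i)/2$. At $y = (x + \sigma)/2$ we have $t_i = (-1)^{\sigma_i} \cos \pi x_i$, so the sum over $\sigma$ removes every monomial with an odd exponent. Thus $\mathcal{L}_C$ and $\mathcal{L}_D$ preserve $\mathcal{P}$.

Let $h(y) = \prod_i (\cos \pi y_i)^{2|\Phi^+|}$. On the cube $\Omega = (-\frac12, \frac12)^r$, every root $\alpha$ involving the $i$th coordinate satisfies
$$\sinc \langle \alpha, y \rangle \ge 1 - |\langle \alpha, y \rangle| \ge \tfrac12 - |y_i| \ge \pi^{-1} \cos \pi y_i.$$
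Hence $h/f$ is bounded and continuous on $\Omega$, with value 1 at the origin. Iterating the two-scale relation gives
$$\mathcal{L}^N h(x) = \sum_{k \in \Z^r, \ x + k \in 2^N \Omega} f(x+k) \, \frac{h}{f} \Big( \frac{x+k}{2^N} \Big),$$
which tends to $F(x)$ by dominated convergence. Since $\mathcal{L}^N h \in \mathcal{P}$, this settles types $C$ and $D$.

Finally, $f_B(2y) = \phi_D(y) f_C(y)$. It follows that $F_B(x) = \mathcal{L}_D F_C(x) = \lim_N \mathcal{L}_D \mathcal{L}_C^N h(x) \ge 0$.
\end{proof}

\subsection{The exceptional types}

\begin{proposition} \label{prop:G2}
In type $G_2$, $R \ge 0$.
\end{proposition}

\begin{proof}
Take $\tot = \{ x \in \R^3 : x_1 + x_2 + x_3 = 0 \}$, with short roots $\pm x_i$, long roots $x_i - x_j$, and $P^\vee = \tot \cap \Z^3$. Put $z_j = e^{2\pi i x_j}$ and $z_1 + z_2 + z_3 = u + iv$.

The long simple root has coefficients $1$, $2$, $3$ in the fundamental weights $\omega_1$, $\omega_2$ and in $\rho$, respectively. So the only dominant weights that can be interior to the support of $b$ are $0$, $\omega_1$, $\omega_2$ and $2\omega_1$. The sums of $e_\tau$ over their orbits are $1$, $2u$, $u^2 + v^2 - 3$ and $2(u^2 - v^2 - 2u)$. Hence $R = q(u) + \kappa v^2$ for a polynomial $q$ and a constant $\kappa$.

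Let $c = \cos^2 \pi t$. Formula (\ref{eqn:line}), together with the fourth derivative of the partial fraction expansion of the cotangent, gives
\begin{align*}
R(t,-t,0) &= \sin^5 \pi t \, \cos \pi t \sum_{k \in \Z} \frac{1}{\pi^5 (t+k)^5} = \frac{c(2+c)}{3}, \\
R(t,t,-2t) &= \Big( \frac{\sin 3\pi t}{3 \sin \pi t} \Big)^2 R(t,-t,0) \ge 0.
\end{align*}
On the first line $v = 0$ and $u = 4c - 1$, so $q(u) = (u+1)(u+9)/48$. In particular $q'(u) > 0$ for $u \ge -3$.

Where the $z_j$ are distinct they are not collinear, so $x \mapsto (u,v)$ is a local diffeomorphism and $R$ has no critical point. The minimum of $R$ is therefore attained where two of the $z_j$ coincide. Modulo $W$ and $P^\vee$, such a point has the form $(t,t,-2t)$.
\end{proof}

\begin{proposition} \label{prop:EF}
In types $F_4$, $E_6$, $E_7$ and $E_8$, $R$ takes negative values.
\end{proposition}

\begin{proof}
For $F_4$, $E_7$ and $E_8$ we apply (\ref{eqn:line}) to the simple root whose coefficient $H$ in the highest root is largest. Deleting its node from the extended Dynkin diagram gives the system of roots with coefficient $0$ or $\pm H$ \cite{BdS}. Deleting it from the ordinary diagram gives those with coefficient $0$. Counting positive roots in both, we find:
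$$\begin{array}{c|cccc}
 & H & \text{coefficient } 0, \pm H & \text{coefficient } 0 & n_H \\ \hline
F_4 & 4 & A_3 + A_1 & A_2 + A_1 & 3 \\
E_7 & 4 & A_3 + A_3 + A_1 & A_3 + A_2 + A_1 & 3 \\
E_8 & 6 & A_5 + A_2 + A_1 & A_4 + A_2 + A_1 & 5
\end{array}$$
Choose $t$ with $\frac1H < t < \frac1{H-1}$. Since $n_H$ is odd, the term $k = 0$ of (\ref{eqn:line}) is negative. The ratio of the $k$th term to this one has absolute value $|t/(t+k)|^{\sum n_h}$, which is at most $(2k)^{-2}$ because $t < \frac13$. As $\sum_{k \ne 0} (2k)^{-2} < 1$, we get $R(t\omega_j^\vee) < 0$.

For $E_6$ we use the coordinates adapted to the subsystem $A_5 + A_1$. Thus $\tot$ consists of the pairs $(x,s) \in \R^6 \times \R$ with $\sum x_i = 0$. The roots are $x_i - x_j$, $\pm 2s$ and $x_I \pm s$, where $x_I = \sum_{i \in I} x_i$ and $|I| = 3$. We expand $R(\varepsilon y, \frac12)$ at $\varepsilon = 0$, where
$$y = (1, -5, -5, 3, 3, 3).$$
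By Lemma \ref{lem:poisson} we may do this term by term.

On the coset $(0, \frac12) + P^\vee$ the root $2s$ takes integer values, so only points $(p,0)$ contribute. These are the points $p = k - \frac16 (\sum k_i)(1, \hdots, 1)$ with $k \in \Z^6$ and $\sum k_i$ odd. Moreover
$$f(x,0) = \prod_{i<j} \sinc(x_i - x_j) \prod_{I \ni 1} \sinc(x_I)^2.$$
The term $f(p + \varepsilon y, 0)$ vanishes identically unless $k_2 = k_3$ and $k_4 = k_5 = k_6$. Its order in $\varepsilon$ is at least the number of pairs $i < j$ with $k_i \ne k_j$. That number is at least 8 unless $k_2 = \cdots = k_6$, in which case we may take $k = (l, 0, \hdots, 0)$ with $l$ odd.

For odd $l$,
\begin{align*}
\sinc(l + u) &= -\frac ul \Big( 1 - \frac ul + O(u^2) \Big), \\
\sinc \Big( \frac l2 + u \Big)^2 &= \frac{4}{\pi^2 l^2} \Big( 1 - \frac{4u}{l} + O(u^2) \Big).
\end{align*}
We have $\prod_{i>1} (y_1 - y_i) = -288$ and $\sum_{i>1} (y_1 - y_i) = \sum_{I \ni 1} y_I = 6$. So the term indexed by $l$ is
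$$288 \Big( \frac2\pi \Big)^{20} \frac{\varepsilon^5}{l^{25}} \Big( 1 - \frac{30 \varepsilon}{l} + O(\varepsilon^2) \Big).$$
The contributions of order 5 cancel between $l$ and $-l$, and we are left with
$$R(\varepsilon y, \tfrac12) = -8640 \Big( \frac2\pi \Big)^{20} \Big( \sum_{l \text{ odd}} l^{-26} \Big) \varepsilon^6 + O(\varepsilon^7).$$
This is negative for small $\varepsilon \ne 0$.
\end{proof}

\section{Discrete deconvolution for arbitrary triples}
\label{sec:deconv}

\subsection{Convergence of the Neumann series}

Let $\gog$ be any compact semisimple Lie algebra, and regard $R$ as a class function on $G$. For a compatible triple, write
$$E_N(\nu) := C_{\lambda\mu}^\nu - \sum_{k=0}^{N-1} \Big( -\frac12 \CD \Big)^k \CJ(\lambda', \mu'; \nu').$$
In this notation, (\ref{eqn:shielded}) says that $E_{\lfloor d/2 \rfloor + 1}(\nu) = 0$ for shielded triples of $\su(n)$.

\begin{proposition} \label{prop:remainder}
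With $dg$ the normalized Haar measure,
\begin{equation} \label{eqn:remainder}
E_N(\nu) = \int_G (1-R)^N \chi_\lambda \chi_\mu \overline{\chi_\nu} \, dg.
\end{equation}
Consequently $|E_N(\nu)| \le (1 - \min R)^N \dim V_\mu$, and for all dominant $\lambda, \mu$,
\begin{equation} \label{eqn:rate}
\lim_{N \to \infty} \ \max_{\nu : \, C_{\lambda\mu}^\nu \ne 0} |E_N(\nu)|^{1/N} = 1 - \min R.
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{eqn:DPV}), the restriction of $\CJ(\lambda', \mu'; \cdot)$ to $\lambda + \mu + \rho + Q$ is the sequence of Fourier coefficients of $R S_\rho \chi_\lambda \chi_\mu$. The operator $-\frac12 \CD$ corresponds to multiplication by $1 - R$, and $R \sum_{k<N} (1-R)^k = 1 - (1-R)^N$. So $E_N(\nu)$ is the coefficient of $e_{\nu'}$ in the $W$-skew function $(1-R)^N S_\rho \chi_\lambda \chi_\mu$. Equivalently, it is the coefficient of $\chi_\nu$ in $(1-R)^N \chi_\lambda \chi_\mu$, which is (\ref{eqn:remainder}).

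The upper bound follows from $0 \le 1 - R \le 1 - \min R$, the estimate $|\chi_\mu| \le \dim V_\mu$, and the Cauchy--Schwarz inequality. In the other direction,
$$\sum_\nu C_{\lambda\mu}^\nu E_N(\nu) = \int_G (1-R)^N |\chi_\lambda \chi_\mu|^2 \, dg.$$
Since $\chi_\lambda \chi_\mu \ne 0$ almost everywhere, the $N$th root of this integral tends to $\max(1-R)$. This proves (\ref{eqn:rate}).
\end{proof}

We can now prove the main result.

\begin{theorem} \label{thm:main}
For a compact semisimple Lie algebra $\gog$, the following are equivalent.
\begin{enumerate}
\item[(i)] For every compatible triple $(\lambda, \mu, \nu)$,
$$C_{\lambda\mu}^\nu = \sum_{k=0}^{\infty} \Big( -\frac12 \CD \Big)^k \CJ(\lambda', \mu'; \nu').$$
\item[(ii)] $R \ge 0$ on $\tot$.
\item[(iii)] $\gog$ has no simple summand of type $F_4$, $E_6$, $E_7$ or $E_8$.
\end{enumerate}
If these conditions fail, then for all dominant $\lambda, \mu$ there is a $\nu$ with $C_{\lambda\mu}^\nu \ne 0$ for which the partial sums of the series are unbounded.
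\end{theorem}

\begin{proof}
The function $R$ is a product over the simple summands, and each factor equals 1 at the origin. So (ii) and (iii) are equivalent by Theorem \ref{thm:positive} and Propositions \ref{prop:BCD}, \ref{prop:G2} and \ref{prop:EF}. If (ii) holds, then $0 \le 1 - R < 1$ almost everywhere, and dominated convergence in (\ref{eqn:remainder}) gives (i). If (ii) fails, the limit in (\ref{eqn:rate}) exceeds 1. The maximum there is over a finite set, so one of the sequences $E_N(\nu)$ is unbounded.
\end{proof}

\begin{remark} \label{rem:landweber}
In the four excluded types, convergence can be restored by Landweber's device of squaring the operator \cite{Lan}. For every $\gog$ and every compatible triple,
$$C_{\lambda\mu}^\nu = \sum_{k=0}^\infty \Big( -\CD - \frac14 \CD^2 \Big)^k \Big( 1 + \frac12 \CD \Big) \CJ(\lambda', \mu'; \nu').$$
Indeed, the remainder is (\ref{eqn:remainder}) with $R^2$ in place of $R$, and $0 < R^2 \le 1$ almost everywhere. \remdone
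\end{remark}

\subsection{Littlewood--Richardson coefficients}

For $\su(n)$, strict positivity gives more. The formula in part (b) below was proposed in \cite[sect.~5.1]{McS}, conditionally on the nonvanishing of $R$.

\begin{theorem} \label{thm:LR}
Let $\gog = \su(n)$, and let $(\lambda, \mu, \nu)$ be any compatible triple.
\begin{enumerate}
\item[(a)] We have $|E_N(\nu)| \le (1 - m_n)^N \dim V_\mu$, and the ratio $1 - m_n$ is optimal. With $M_n$ as in (\ref{eqn:Mn}), $C_{\lambda\mu}^\nu$ is the integer nearest to the sum of the first $N$ terms of (\ref{eqn:series}) whenever $N > 20 M_n^{-1} \log(2 \dim V_\mu)$.
\item[(b)] The Fourier coefficients $c(\tau)$, $\tau \in Q$, of $1/R$ decay exponentially, and
\begin{equation} \label{eqn:kernel}
C_{\lambda\mu}^\nu = \sum_{\tau \in Q} c(\tau) \, \CJ(\lambda', \mu'; \nu' - \tau),
\end{equation}
a sum with finitely many nonzero terms.
\item[(c)] For $1 \le p \le \infty$, the series $\sum_k (-\frac12 \CD)^k$ converges in the operator norm on $\ell^p(Q)$ to the inverse of convolution with $b|_Q$.
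\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Proposition \ref{prop:remainder} and Theorem \ref{thm:min}. The function $1/R$ is real analytic, which gives the decay in (b). Formula (\ref{eqn:kernel}) computes the coefficient of $e_{\nu'}$ in $R^{-1} \cdot R S_\rho \chi_\lambda \chi_\mu$. For (c), the element $\delta_0 - b|_Q$ of the Banach algebra $\ell^1(Q)$ has Gelfand transform $1 - R$, hence spectral radius $1 - m_n < 1$. Its geometric series therefore converges in $\ell^1(Q)$, whose norm dominates the operator norm on each $\ell^p(Q)$.
\end{proof}

Part (c) corrects an aside in \cite[rem.~5.17]{McS}, according to which this norm convergence fails for $n \ge 4$. For $n = 4$ one sees directly from Example \ref{ex:small} that the spectral radius of $\frac12 \CD$ is $\frac23$.

Finally, we show that some restriction on the triple is necessary in any formula of the shape (\ref{eqn:shielded}).

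\begin{proposition} \label{prop:no-finite}
For $n \ge 4$, there is no finitely supported $c : Q \to \C$ such that (\ref{eqn:kernel}) holds for all compatible triples of $\su(n)$.
\end{proposition}

\begin{proof}
Suppose that $c$ exists, and fix $\sigma \in Q$. Take $\mu = 0$ and $\nu = \lambda + \sigma$, with $\lambda$ far from the walls of the dominant chamber. By (\ref{eqn:DPV}), $\CJ(\lambda', \rho; \nu' - \tau) = b(\sigma - \tau)$ for all $\tau$ in the support of $c$. Hence $\sum_\tau c(\tau) b(\sigma - \tau) = \delta_{\sigma, 0}$. So $R$ is a unit in the Laurent polynomial ring $\C[Q]$, that is, a multiple of a single $e_\tau$. As $R$ is even and $R(0) = 1$, this forces $R = 1$. But (\ref{eqn:line}) gives
$$R(\tfrac12 \omega_1^\vee) = \sum_k \sinc(k + \tfrac12)^{n-1} < \sum_k \sinc(k + \tfrac12)^2 = 1,$$
a contradiction.
\end{proof}

\section{Weight multiplicities}
\label{sec:weights}

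Let $\mult_\lambda(\mu)$ be the multiplicity of the weight $\mu$ in $V_\lambda$. The role of $\CJ$ is now played by the Duistermaat--Heckman density $\mathcal{I}(\lambda'; \cdot)$, whose Fourier transform is $f \chi_\lambda$. For shielded pairs of weights of $\su(n)$, the counterpart of (\ref{eqn:shielded}) is \cite[thm.~6.4]{McS}.

\begin{theorem}
The identity
$$\mult_\lambda(\mu) = \sum_{k=0}^\infty \Big( -\frac12 \CD \Big)^k \mathcal{I}(\lambda'; \mu)$$
holds for all dominant $\lambda$ and all $\mu \in \lambda + Q$ if and only if $\gog$ has no simple summand of type $F_4$, $E_6$, $E_7$ or $E_8$. For $\su(n)$, the error after $N$ terms is at most $(1 - m_n)^N \dim V_\lambda$, and every Kostka number is given by
$$\mult_\lambda(\mu) = \sum_{\tau \in Q} c(\tau) \, \mathcal{I}(\lambda'; \mu - \tau),$$
with $c$ as in Theorem \ref{thm:LR}.
\end{theorem}

\begin{proof}
The restriction of $\mathcal{I}(\lambda'; \cdot)$ to $\lambda + Q$ is the sequence of Fourier coefficients of $R \chi_\lambda$. This gives the last formula. It also shows that the error after $N$ terms is $\int_T (1-R)^N \chi_\lambda e_{-\mu}$, with respect to normalized Haar measure. This integral tends to 0 if $R \ge 0$, and it satisfies the stated bound for $\su(n)$. Multiplying it by $\mult_\lambda(\mu)$ and summing over $\mu$ gives $\int_T (1-R)^N |\chi_\lambda|^2$, which is unbounded if $R$ takes a negative value. The equivalence of (ii) and (iii) in Theorem \ref{thm:main} completes the proof.
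\end{proof}

\end{document}
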